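\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large\bfseries SHARP STABILITY CONDITIONS FOR THE \\ LEAPFROG SCHEME WITH VARIABLE TIME STEPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small We determine how the step restriction of the leapfrog scheme for wave equations depends on the regularity of the sequence of time steps. The usual CFL condition $\tau\lesssim h$ gives stability as soon as the steps satisfy a Zygmund condition in the mean, even though their relative variation may be unbounded. For $\alpha$-H\"older steps, $0\le\alpha<1$, the necessary and sufficient condition is $\tau\lesssim h^{(3-\alpha)/2}$. For independent random steps it is, in mean square, $\tau\lesssim h^{6/5}$. We find the corresponding exponents for every explicit symplectic method of order at least two. The proof rests on a corrected discrete energy, in which the steps are averaged over a window depending on the frequency.}

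\subsubsection*{Keywords}
{\small Leapfrog scheme, variable time steps, CFL condition, Zygmund regularity, energy estimates, parametric resonance.}

\subsubsection*{MSC 2020}
{\small 65M12, 65M60, 65P10, 35L05.}

\section{Introduction}

We study the leapfrog discretization of the wave equation when the time step may change at each iteration. After a discretization in space with mesh width $h$, the equation $\partial_t^2u-\operatorname{div}(a(t,x)\nabla u)=f$ takes the form
\begin{equation}\label{eq:ode}
u''+A(t)\,u=f(t),\qquad 0\le t\le T .
\end{equation}
Here $A(t)$ is a symmetric operator on a finite dimensional real Hilbert space $H$, with $0<A(t)\le\Omega^2$, and the highest frequency $\Omega$ is of order $1/h$. Given steps $0<\tau_n\le\tau$, put $t_n=\tau_0+\dots+\tau_{n-1}$, $A_n=A(t_n)$ and $f_n=f(t_n)$. The leapfrog, or St\"ormer--Verlet, scheme is
\begin{equation}\label{eq:leap}
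\begin{aligned}
u_{n+1}&=u_n+\tau_nv_n+\tfrac12\tau_n^2\,(f_n-A_nu_n),\\
v_{n+1}&=v_n+\tfrac12\tau_n\,(f_n-A_nu_n+f_{n+1}-A_{n+1}u_{n+1}).
\end{aligned}
\end{equation}
It is called \emph{stable} if, for $f=0$, the energy $(A_nu_n,u_n)+|v_n|^2$ is amplified on $[0,T]$ by a factor which stays bounded as $h$ and $\tau$ go to $0$.

For constant steps, stability holds under the condition $\tau\Omega\le x_0<2$, which goes back to Courant, Friedrichs and Lewy \cite{CFL}. For variable steps this condition is not enough. Skeel \cite{Sk} showed on the harmonic oscillator that the solution can grow although each step satisfies it, and Wright \cite{Wr} studied the same instability in explicit computations of wave propagation. Richardson and Finn \cite{RF} explained it as a parametric resonance, by backward error analysis. For a fixed system of ordinary differential equations, good long time behaviour can be restored by reversible step size control (see \cite{HS} and \cite[Ch.~VIII]{HLW}). That theory concerns small values of $\tau\Omega$, and does not aim at bounds which are uniform in $h$.

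Uniform bounds are usually obtained by comparing consecutive steps; see \cite{MZ} for three-level schemes on non-uniform time grids. For \eqref{eq:leap} with constant $A$ and $f=0$, the $n$-th step preserves $(Au,u)+|v|^2-\frac14\tau_n^2|Au|^2$. Under the CFL condition, the amplification is therefore at most
\begin{equation}\label{eq:bv}
C\exp\Big(C\,\Omega^2\sum_n|\tau_{n+1}^2-\tau_n^2|\Big).
\end{equation}
This gives stability when $\tau_n/\tau$ has bounded variation. If $\tau_n=\tau\,\phi(n\tau)$ with $\phi>0$ only $\alpha$-H\"older continuous, \eqref{eq:bv} requires $\tau\lesssim h^{2/(1+\alpha)}$. A second elementary bound comes from the fact that one step has norm $1+O(\tau_n^3\Omega^3)$: it shows that $\tau\lesssim h^{3/2}$ is always sufficient.

Two questions remain, and as far as we know neither has been answered. Which sequences of steps are compatible with the classical CFL condition? And what is the right restriction for the rougher ones?

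We answer both in terms of the regularity of the steps. For the leapfrog scheme the outcome is the following.
\begin{center}
\begin{tabular}{ll}
\emph{Class of steps} & \emph{Condition for stability}\\[2pt]
Zygmund in the mean & $\tau\Omega\le x_0<2$\\
$\alpha$-H\"older, $0<\alpha<1$ & $\tau\lesssim h^{(3-\alpha)/2}$\\
arbitrary & $\tau\lesssim h^{3/2}$\\
independent, identically distributed (in mean square) & $\tau\lesssim h^{6/5}$
\end{tabular}
\end{center}
The first line goes beyond \eqref{eq:bv}, since it involves second differences only, and it fails for every modulus of continuity weaker than the Lipschitz one. The other three conditions are necessary as well as sufficient. For $0<\alpha<1$ the exponent $(3-\alpha)/2$ is strictly smaller than both elementary exponents. The deterministic estimates allow $A(t)$ to have bounded variation in time. Thus they cover coefficients $a(t,x)$ which are Lipschitz in $t$ and measurable in $x$.

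Our proofs apply to every symplectic method of order at least two. They show in particular that \emph{no explicit method of this kind is stable for all H\"older steps of a given exponent $\alpha<1$ under a linear CFL condition}, however small the ratio $\tau/h$ is.

The main tool is a discrete energy built on ideas from the theory of hyperbolic equations with non-Lipschitz coefficients (see \cite{GG} for a recent account). Colombini, De Giorgi and Spagnolo \cite{CDGS} smoothed the coefficient on a scale tied to the frequency. Tarama \cite{Tar} added a correction to the energy, which replaces first differences by second ones. In \cite{CDFM} the weights of his energy were turned into operators. In our problem the rough object is the mesh, and it acts only through the truncation error. The correction is accordingly defined by an algebraic equation for the amplification matrix. This equation has a small divisor at $\tau_n=0$, which the accuracy of the method compensates. For this reason we need no lower bound on the steps and no bound on their ratios.

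\medbreak
Section \ref{s:main} contains the definitions and the statements. In Section \ref{s:tools} we collect three tools: the invariant form of a method with its corrector, a smoothing lemma for sequences, and a perturbation bound for functions of an operator. The energy estimate is proved in Section \ref{s:proof}, and its optimality in Section \ref{s:opt}. Section \ref{s:conv} draws the consequences for convergence.

\section{Basic definitions and main results}\label{s:main}

A one-step method applied to $u''+\omega^2u=0$ with step $s$ acts on $(\omega u,u')$ through a matrix $M(x)$, where $x=s\omega$. We identify $\R^2$ with $\C$ and write
$$
M(x)\,z=a(x)\,z+b(x)\,\bar z ,\qquad\text{so that}\quad \det M=|a|^2-|b|^2,\quad \operatorname{tr}M=2\Re a .
$$

\begin{defin}\label{d:method}
A real $2\times2$ matrix function $M$, analytic near $[0,x_0]$, is an \emph{admissible method} if
\begin{itemize}
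\item[(i)] $\det M\equiv1$;
\item[(ii)] $a(x)=e^{-ix}+O(x^3)$ and $b(x)=\beta x^{p+1}+O(x^{p+2})$, with $\beta\ne0$ and an integer $p\ge2$;
\item[(iii)] $|\operatorname{tr}M(x)|<2$ for $0<x\le x_0$.
\end{itemize}
\end{defin}

For the leapfrog scheme,
$$
M(x)=\begin{pmatrix}1-x^2/2&x\\-x+x^3/4&1-x^2/2\end{pmatrix},\qquad p=2,\qquad\beta=\frac i8 ,
$$
and any $x_0<2$ is allowed. More generally, a symplectic method of order $r\ge2$ is admissible for small $x_0$, with $p\ge r$, unless $b\equiv0$. This exception never occurs for explicit methods, whose matrix is polynomial: otherwise $a$ would be a non-constant polynomial of modulus $1$ on the real line.

For $0<A\le\Omega^2$ and $U=(u,v)\in H\times H$ we set
$$
J_AU=(A^{1/2}u,v),\qquad\|U\|_A=|J_AU|,\qquad\Phi(s,A)=J_A^{-1}M(sA^{1/2})J_A .
$$
Thus $\Phi(s,A)$ is one step of the method for $u''+Au=0$. Unless otherwise stated, $c$, $C$ and the constants in $O(\cdot)$ depend only on $M$ and $x_0$.

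\begin{defin}\label{d:mesh}
A \emph{mesh of size $\tau$} is a finite sequence $\tau_0,\dots,\tau_{N-1}$ in $(0,\tau]$. Its second variations are
$$
D_k=\sum_{n=k}^{N-1-k}|\tau_{n+k}+\tau_{n-k}-2\tau_n|,\qquad k\ge1,
$$
an empty sum being $0$. Its \emph{roughness} at frequency $\Omega$ is
$$
Z=\frac1\tau\sum_{k\ge1}\frac{D_k}{(k+k_0)^{p+2}},\qquad k_0=\frac1{\tau\Omega}.
$$
\end{defin}

Given operators $0<A_n\le\Omega^2$, let $\veps_n\ge0$ be the least number such that $e^{-\veps_n}A_n\le A_{n+1}\le e^{\veps_n}A_n$, and put $V=\sum_n\veps_n$.

\begin{thm}\label{t:main}
Let $M$ be admissible and $\tau\Omega\le x_0$. On any mesh of size $\tau$, every solution of $U_{n+1}=\Phi(\tau_n,A_n)U_n+F_n$ satisfies
\begin{equation}\label{eq:main}
\max_{n\le N}\|U_n\|_{A_n}\le C\,e^{C(Z+V)}\Big(\|U_0\|_{A_0}+\sum_{n<N}\|F_n\|_{A_{n+1}}\Big).
\end{equation}
If $x_0<2$, the same estimate, with $p=2$, holds for the scheme \eqref{eq:leap} in which $f=0$ and the two components of $F_n$ are added to the two right-hand sides.
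\end{thm}

For $0\le\alpha\le1$ we have $\sum_{k\ge1}(k+k_0)^{\alpha-p-2}\le k_0^{\alpha-p-1}$, which gives the following consequence.

\begin{coroll}\label{c:zyg}
If $D_k\le K_0(k\tau)^\alpha$ for all $k$, then $Z\le K_0\,\tau^p\,\Omega^{p+1-\alpha}$. In particular, under the \emph{Zygmund condition}
\begin{equation}\label{eq:zyg}
D_k\le K_0\,k\,\tau\qquad(k\ge1),
\end{equation}
the constant in \eqref{eq:main} is bounded in terms of $M$, $x_0$, $K_0$ and $V$, whenever $\tau\Omega\le x_0$.
\end{coroll}

\begin{rem}
Condition \eqref{eq:zyg} holds with $K_0=2\sum|\tau_{n+1}-\tau_n|/\tau$, so it contains the case of bounded variation. It also holds for $\tau_n=\tau\phi(n\tau)$, $n\tau\le T$, with the Weierstrass function $\phi(t)=\frac34+\frac14\sum_{j\ge1}2^{-j}\cos(2^jt)$. This function belongs to the Zygmund class and has infinite variation, so the bound \eqref{eq:bv} diverges as $\tau\to0$ with $\tau\Omega$ fixed.
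\end{rem}

To state the converse, define the amplification of a mesh by
$$
G=\sup_{0<\omega\le\Omega}\big\|M(\omega\tau_{N-1})\cdots M(\omega\tau_0)\big\| .
$$
Let $\mu:(0,\infty)\to(0,1]$ be non-decreasing, with $\mu(s)/s$ non-increasing. We denote by $\mc M_\mu(\tau,T)$ the set of meshes such that
$$
t_N\le T,\qquad\tau/2\le\tau_n\le\tau,\qquad|\tau_{n+k}-\tau_n|\le\tau\,\mu(k\tau).
$$
The $\alpha$-H\"older meshes correspond to $\mu(s)=\min(1,s^\alpha)$.

\begin{thm}\label{t:opt}
Let $M$ be admissible, $\tau\Omega\le x_0$ and $\tau\le T$.
\begin{itemize}
\item[(i)] With $\Gamma=T\,\tau^p\,\Omega^{p+1}\mu(1/\Omega)$, one has
$$
c\,\Gamma-C\;\le\sup_{\mc M_\mu(\tau,T)}\log G\;\le\;C\,\Gamma+C .
$$
\item[(ii)] If $\tau\Omega\le c$, the supremum of $\log G$ over all meshes of size $\tau$ with $t_N\le T$ equals
$$
\frac{|\beta|}\pi\,T\,\tau^p\,\Omega^{p+1}\Big(1+O\Big(\tau\Omega+\frac1{T\Omega}\Big)\Big).
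$$
\end{itemize}
When $\tau\Omega\le c$, both lower bounds are reached at $\omega=\Omega$. Hence they hold for every constant operator $A$ of norm $\Omega^2$.
\end{thm}

So, under $\tau\Omega\le x_0$, a method is stable on all $\alpha$-H\"older meshes if and only if $\tau\lesssim h^{1+(1-\alpha)/p}$. For fixed $\tau\Omega$, it is stable on $\mc M_\mu$ if and only if $\mu(s)=O(s)$. The meshes of $\mc M_\mu$ satisfy $D_k\le4T\mu(k\tau)$, so $k\tau$ cannot be replaced in \eqref{eq:zyg} by $\mu(k\tau)$ if $\mu(s)/s$ is unbounded. For the leapfrog scheme on arbitrary meshes, the leading term in (ii) is $T\tau^2\Omega^3/(8\pi)$.

The meshes behind Theorem \ref{t:opt} are tuned to a resonance. Our last result shows that the classical condition also fails without any tuning.

\begin{thm}\label{t:rand}
Let $M$ be admissible, and let $\tau_n=\tau\xi_n$, where the $\xi_n$ are independent copies of a non-constant random variable $\xi\in(0,1]$. There are $c,C>0$, depending on $M$ and on the law of $\xi$, with the following property. If $\|A\|=\Omega^2$, $\tau\Omega\le c$ and $U_{n+1}=\Phi(\tau_n,A)U_n$, then for all $n$
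$$
\tfrac12\,e^{c\,n(\tau\Omega)^{2p+2}}\le\sup_{\|U_0\|_A=1}\E\,\|U_n\|_A^2\le2\,e^{C\,n(\tau\Omega)^{2p+2}} .
$$
\end{thm}

With $n$ of order $T/\tau$, mean square stability is thus equivalent to $\tau\lesssim h^{1+1/(2p+1)}$.

\section{Tools}\label{s:tools}

\subsection{The invariant form and its corrector}

We identify a symmetric matrix $Q$ with the quadratic form $Q[z]=(Qz,z)$. Traceless matrices correspond to the forms $\Re(\kappa z^2)$, $\kappa\in\C$. The existence of an invariant form is classical (see \cite{BCM} for splitting methods). We need in addition the corrector $S$ below.

\begin{lemma}\label{l:forms}
There are symmetric matrices $Q(x)>0$ and $S(x)$, analytic on $[0,x_0]$, such that
\begin{equation}\label{eq:QS}
M^TQM=Q,\qquad M^T(Q'+S)M=S,\qquad Q=I+O(x^p),\qquad S=O(x^{p-2}).
\end{equation}
Moreover, in the coordinate $\zeta=Q(x)^{1/2}z$, the matrix $M(x)$ is the multiplication by $e^{-i\theta(x)}$ and $Q'(x)$ is the form $\Re(\kappa(x)\zeta^2)$, where
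\begin{equation}\label{eq:kappa}
\theta(x)=x+O(x^2),\qquad|\kappa(x)|=p\,|\beta|\,x^{p-1}(1+O(x)).
\end{equation}
\end{lemma}

\begin{proof}
Define $\theta\in[0,\pi)$ by $\cos\theta=\Re a$. The function $1-(\Re a)^2=x^2(1+O(x))$ is analytic, and positive on $(0,x_0]$. Hence $\sin\theta$ and $\theta$ are analytic on $[0,x_0]$, and $\sin\theta$ vanishes only at $0$, to first order. Since $\det M=1$,
\begin{equation}\label{eq:Ima}
(\Im a)^2-|b|^2=\sin^2\theta .
\end{equation}
So $\Im a$ does not vanish on $(0,x_0]$, and it is negative by (ii). Put
$$
Q[z]=\frac{\det(Mz,z)}{\sin\theta}=\frac{-\Im a\;|z|^2+\Im(\bar b\,z^2)}{\sin\theta}.
$$
This form is invariant because $\det M=1$. By \eqref{eq:Ima} it is positive, it has determinant $1$, and it extends analytically to $x=0$, with
$$
Q[z]=|z|^2+x^p\Im(\bar\beta z^2)+O(x^{p+1})|z|^2 .
$$

In the coordinate $\zeta$, the matrix $M$ is a rotation with trace $2\cos\theta$. Its angle is $-\theta$ near $x=0$ by (ii), and on the whole interval by continuity. Differentiating $\det Q=1$, we see that $Q^{-1/2}Q'Q^{-1/2}$ is traceless. This defines the analytic function $\kappa$, and \eqref{eq:kappa} follows from the expansion of $Q$.

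Finally, we look for $S[z]=\Re(s\,\zeta^2)$. The second equation in \eqref{eq:QS} becomes $e^{-2i\theta}(\kappa+s)=s$, that is,
$$
s=\frac\kappa{e^{2i\theta}-1}.
$$
The only zero of the denominator on $[0,x_0]$ is a simple one at $0$, where $\kappa$ vanishes to order $p-1\ge1$. So $s$ is analytic and $s=O(x^{p-2})$.
\end{proof}

We shall use twice the following identity, which comes from the invariance of $Q(x)$:
\begin{equation}\label{eq:W}
M(x)^TQ(y)M(x)-Q(y)=W-M(x)^TWM(x),\qquad W=Q(x)-Q(y).
\end{equation}

The next lemma contains the cancellation on which the energy estimate rests.

\begin{lemma}\label{l:step}
Let $0<X\le x_0$ and $x,y_-,y,y_+\in[0,X]$. Put $d=y_+-y$ and
$$
E=Q(y)+(y-y_-)S(y),\qquad E_+=Q(y_+)+d\,S(y_+).
$$
Then
$$
\|M(x)^TE_+M(x)-E\|\le CX^{p-2}\Big((X^2+|d|)\,|x-y|+|y_++y_--2y|+\frac{d^2}X\Big).
$$
\end{lemma}

\begin{proof}
On $[0,X]$ we have
$$
\|M-I\|\le CX,\quad\|Q'\|\le CX^{p-1},\quad\|Q''\|+\|S\|\le CX^{p-2},\quad\|S'\|\le CX^{p-3}.
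$$
For $p=2$ the last bound holds because $S'$ is bounded and $X\le x_0$. By Taylor's formula,
$$
E_+=Q(y)+d\,(Q'+S)(y)+O(X^{p-3}d^2).
$$
Identity \eqref{eq:W} gives $M(x)^TQ(y)M(x)=Q(y)+O(X^p|x-y|)$. Replacing $M(x)$ by $M(y)$ and using \eqref{eq:QS}, we also get
$$
M(x)^T(Q'+S)(y)\,M(x)=S(y)+O(X^{p-2}|x-y|).
$$
Up to these errors, $M(x)^TE_+M(x)$ equals $Q(y)+d\,S(y)$, which is $E+(y_++y_--2y)S(y)$.
\end{proof}

\subsection{Smoothing of the steps}

We extend the mesh by $\tau_n=0$ for $n<0$ and $n\ge N$. Fix an even function $\rho\in C^\infty(\R)$, positive on $(-1,1)$ and zero elsewhere. For real $\ell\ge2$ we set
$$
\rho^\ell_k=\frac{\rho(k/\ell)}{\sum_j\rho(j/\ell)},\qquad\tau_n^\ell=\sum_k\rho_k^\ell\,\tau_{n-k}\in[0,\tau].
$$
The local irregularity of the mesh will be measured by
$$
\eta_{n,k}=\frac{|\tau_{n+k}+\tau_{n-k}-2\tau_n|}\tau+\frac{|\tau_{n+k}-\tau_n|^2+|\tau_{n-k}-\tau_n|^2}{\tau^2}.
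$$

\begin{lemma}\label{l:smooth}
There is a constant $C$, depending only on $\rho$, such that for $0\le m\le3$
\begin{gather}
|(\ell\partial_\ell)^m\tau^\ell_n|+\ell\,|(\ell\partial_\ell)^m(\tau^\ell_{n+1}-\tau^\ell_n)|\le C\tau,\label{eq:s1}\\
\ell\,\frac{|\tau_n^\ell-\tau_n|}\tau+\ell^3\,\frac{|\tau^\ell_{n+1}+\tau^\ell_{n-1}-2\tau^\ell_n|}\tau+\ell^3\,\frac{|\tau^\ell_{n+1}-\tau^\ell_n|^2}{\tau^2}\le C\sum_{1\le k\le\ell+1}\eta_{n,k}.\label{eq:s2}
\end{gather}
Moreover,
\begin{equation}\label{eq:s3}
\sum_{n\in\Z}\eta_{n,k}\le\frac{3D_k}\tau+24k .
\end{equation}
\end{lemma}

\begin{proof}
The sum $\sum_j\rho(j/\ell)$ is comparable with $\ell$. Hence the weights $\rho_k^\ell$, their first differences and their centred second differences are $O(\ell^{-1})$, $O(\ell^{-2})$ and $O(\ell^{-3})$ respectively. They vanish for $|k|>\ell+1$, and the same is true after applying $(\ell\partial_\ell)^m$. This proves \eqref{eq:s1}.

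The weights are even and have sum $1$, while their second differences are even and have sum $0$. So $\tau_n^\ell-\tau_n$ and $\tau^\ell_{n+1}+\tau^\ell_{n-1}-2\tau^\ell_n$ are linear combinations of the numbers $\tau_{n+k}+\tau_{n-k}-2\tau_n$, $1\le k\le\ell+1$, with coefficients $O(\ell^{-1})$ and $O(\ell^{-3})$. Next,
$$
\tau^\ell_{n+1}-\tau^\ell_n=\sum_k(\rho^\ell_{k+1}-\rho^\ell_k)(\tau_{n-k}-\tau_n),
$$
and the Cauchy--Schwarz inequality completes the proof of \eqref{eq:s2}.

The extension by zero adds to $D_k$ at most $4k$ terms, each bounded by $2\tau$. Summation by parts then gives
$$
\sum_{n\in\Z}|\tau_{n+k}-\tau_n|^2=-\sum_{n\in\Z}\tau_n(\tau_{n+k}+\tau_{n-k}-2\tau_n)\le\tau\,(D_k+8k\tau),
$$
and \eqref{eq:s3} follows.
\end{proof}

\subsection{Functions of a varying operator}

The operators $A_n$ need not commute, so the frequencies cannot be treated one at a time. The following lemma lets us pass from one operator to the next.

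\begin{lemma}\label{l:op}
Let $\Psi$ be a $C^3$ function on $(0,\Omega]$, with values in the symmetric $2\times2$ matrices, such that $\|(\omega\partial_\omega)^m\Psi(\omega)\|\le\omega/\Omega$ for $0\le m\le3$. Put
$$
q_A(U)=\big(\Psi(A^{1/2})J_AU,J_AU\big).
$$
If $0<A,B\le\Omega^2$ and $e^{-\veps}A\le B\le e^\veps A$ with $\veps\le1$, then
$$
|q_B(U)-q_A(U)|\le C\veps\,\|U\|_A^2
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Extend $\Psi$ to $(0,\infty)$ so that it vanishes for $\omega\ge2\Omega$ and satisfies the same bounds up to a constant. A dyadic partition of unity gives
$$
\Psi(\omega)=\sum_{j\ge-1}2^{-j}\,\Psi_j(2^j\omega/\Omega),
$$
where the $\Psi_j$ are supported in $[1/2,2]$ and bounded in $C^3$. The change $(A,B,u)\mapsto(\lambda^2A,\lambda^2B,u/\lambda)$ preserves $J_AU$, $J_BU$ and $\veps$. So it is enough to treat a single function $\Psi_j(\omega)$, without any upper bound on $A$ and $B$. In this case
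$$
q_A(U)=(f_1(A)u,u)+2(f_2(A)u,v)+(f_3(A)v,v),
$$
where the $f_i$ are supported in $[1/4,4]$ and bounded in $C^3$.

For $0\le s\le1$ put $A_s=A+s(B-A)$ and $Y_s=A_s(1+A_s)^{-1}$. We can write $B-A=A_s^{1/2}K_sA_s^{1/2}$ with $\|K_s\|\le C\veps$, and
$$
\partial_sY_s=(1+A_s)^{-1}(B-A)(1+A_s)^{-1}.
$$
Therefore, for every $w\in H$,
\begin{equation}\label{eq:Y}
|Y_sw|\le\min\big(|w|,|A_s^{1/2}w|\big),\qquad|(\partial_sY_s)w|\le C\veps\min\big(|w|,|A_s^{1/2}w|\big).
\end{equation}
Now $f_i(A_s)=Y_s\,g_i(Y_s)\,Y_s$, where $g_i$ is supported in $[1/5,4/5]$ and bounded in $C^3$. Duhamel's formula gives $\|\partial_se^{i\sigma Y_s}\|\le|\sigma|\,\|\partial_sY_s\|$. By Fourier inversion,
$$
\|\partial_s\,g_i(Y_s)\|\le C\veps\int|\sigma\,\widehat{g_i}(\sigma)|\,d\sigma\le C\veps .
$$
We differentiate $(g_i(Y_s)Y_sw,Y_sw')$ for $w,w'\in\{u,v\}$. In \eqref{eq:Y} we use the bound $|A_s^{1/2}u|$ for $u$, and the bound $|v|$ for $v$. This gives $|\partial_sq_{A_s}(U)|\le C\veps\|U\|^2_{A_s}\le C\veps\|U\|_A^2$, and we integrate in $s$.
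\end{proof}

\section{Proof of the energy estimate}\label{s:proof}

\subsection{Energy}

At the frequency $\omega\in(0,\Omega]$ we average the steps over a window of length proportional to $1/(\omega\tau)$. Precisely, we set
$$
X=\omega\tau,\qquad\ell=\frac LX,\qquad y_n=\omega\,\tau_n^\ell\in[0,X],
$$
where $L\ge2x_0$ is a constant, and we define
\begin{equation}\label{eq:En}
E_n(\omega)=Q(y_n)+(y_n-y_{n-1})\,S(y_n).
\end{equation}
By \eqref{eq:s1},
\begin{equation}\label{eq:d}
|y_n-y_{n-1}|\le CX^2/L .
\end{equation}
So the second term in \eqref{eq:En} has norm at most $Cx_0^p/L$. We fix $L$, depending only on $M$ and $x_0$, so large that $c\,I\le E_n(\omega)\le C\,I$. The energy associated with an operator $0<A\le\Omega^2$ is
$$
\mc E_n^A(U)=\big(E_n(A^{1/2})J_AU,J_AU\big),
$$
and it satisfies
\begin{equation}\label{eq:equiv}
c\,\|U\|_A^2\le\mc E_n^A(U)\le C\,\|U\|_A^2 .
\end{equation}

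\subsection{One step with a frozen operator}

We apply Lemma \ref{l:step} with $x=\omega\tau_n$ and $(y_-,y,y_+)=(y_{n-1},y_n,y_{n+1})$. By \eqref{eq:d}, and since $\omega=X/\tau$, the norm of $M(\omega\tau_n)^TE_{n+1}(\omega)M(\omega\tau_n)-E_n(\omega)$ is at most
$$
C\Big(X^{p+1}\,\frac{|\tau_n^\ell-\tau_n|}\tau+X^{p-1}\,\frac{|\tau^\ell_{n+1}+\tau^\ell_{n-1}-2\tau^\ell_n|}\tau+X^{p-1}\,\frac{|\tau^\ell_{n+1}-\tau^\ell_n|^2}{\tau^2}\Big).
$$
By \eqref{eq:s2} and the choice of $\ell$, this is bounded by $CX^{p+2}\sum_{k\le\ell+1}\eta_{n,k}$. For $k\le\ell+1$ we have $k+k_0\le C/X$, because $k_0\le1/X$ and $X\le x_0$. Hence the norm is at most $C\delta_n$, where
$$
\delta_n=\sum_{k\ge1}\frac{\eta_{n,k}}{(k+k_0)^{p+2}}
$$
\emph{does not depend on $\omega$}. The spectral theorem and \eqref{eq:equiv} now give
\begin{equation}\label{eq:frozen}
\mc E_{n+1}^{A_n}\big(\Phi(\tau_n,A_n)U\big)\le(1+C\delta_n)\,\mc E_n^{A_n}(U).
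\end{equation}
Furthermore, \eqref{eq:s3} shows that
\begin{equation}\label{eq:sum}
\sum_n\delta_n\le3Z+C .
\end{equation}

\subsection{Changing the operator}

Since $\omega\partial_\omega\ell=-\ell$, estimate \eqref{eq:s1} gives, for $m\le3$,
$$
|(\omega\partial_\omega)^my_n|\le CX,\qquad|(\omega\partial_\omega)^m(y_n-y_{n-1})|\le CX^2 .
$$
The matrices $Q$ and $S$ are smooth on $[0,x_0]$, and $Q(0)=I$. It follows that
$$
\big\|(\omega\partial_\omega)^m\big(E_n(\omega)-I\big)\big\|\le CX\le C\,\omega/\Omega .
$$
We claim that
\begin{equation}\label{eq:change}
\mc E_{n+1}^{A_{n+1}}(U)\le e^{C\veps_n}\,\mc E_{n+1}^{A_n}(U).
\end{equation}
Indeed, $\|U\|^2_{A_{n+1}}\le e^{\veps_n}\|U\|^2_{A_n}$. For $\veps_n\le1$ we combine this with Lemma \ref{l:op}, applied to a constant multiple of $E_{n+1}-I$, and with \eqref{eq:equiv}. For $\veps_n>1$, we only need \eqref{eq:equiv}.

\subsection{Final estimates}

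Let $\mc N_n$ be the norm $(\mc E_n^{A_n})^{1/2}$. By \eqref{eq:frozen} and \eqref{eq:change},
\begin{equation}\label{eq:rec}
\mc N_{n+1}(U_{n+1})\le e^{C(\delta_n+\veps_n)}\,\mc N_n(U_n)+C\,\|F_n\|_{A_{n+1}} .
\end{equation}
We iterate this inequality and use \eqref{eq:sum} and \eqref{eq:equiv}. This proves \eqref{eq:main}.

It remains to treat the scheme \eqref{eq:leap}, in which $A_{n+1}$ also appears. With $F_n=(r_n,s_n)$, it reads
$$
U_{n+1}=\Theta_n\,\Phi(\tau_n,A_n)\,U_n+\big(r_n,\;s_n-\tfrac12\tau_nA_{n+1}r_n\big),
$$
where $\Theta_n(u,v)=\big(u,\,v-\frac12\tau_n(A_{n+1}-A_n)u\big)$. As $\tau\Omega<2$, the last term has norm at most $2\|F_n\|_{A_{n+1}}$. Moreover,
$$
|(A_{n+1}-A_n)u|\le(e^{\veps_n}-1)\,\Omega\,|A_{n+1}^{1/2}u| .
$$
So the norm of $\Theta_n$ with respect to $\mc N_{n+1}$ is at most $1+C(e^{\veps_n}-1)\le e^{C\veps_n}$. Thus \eqref{eq:rec} still holds, and Theorem \ref{t:main} is proved. \qed

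\section{On the optimality of the estimate}\label{s:opt}

In this section the frequency $\omega$ is fixed. We write $x_n=\omega\tau_n$ and $z_{n+1}=M(x_n)z_n$.

\subsection{Resonant meshes}

We choose each step according to the current phase of the solution. This is the standard way of producing a resonance for Sturm--Liouville equations, through the Pr\"ufer angle.

\begin{prop}\label{p:res}
There is $c_1\in(0,1/3]$ with the following property. Let $\sigma>0$, $y=\omega\sigma\le c_1$, $0<\delta\le c_1$ and $z_0\ne0$. Then there are steps $\tau_n$ such that, for all $n$ and $k$,
$$
|\tau_n-\sigma|\le\delta\sigma,\qquad|\tau_{n+k}-\tau_n|\le3\delta\sigma\min(1,ky),\qquad|z_n|\ge c\,e^{c\,\delta y^{p+1}n}\,|z_0| .
$$
\end{prop}

\begin{proof}
Put $\zeta_n=Q(y)^{1/2}z_n$ and $B=Q'(y)-M(y)^TQ'(y)M(y)$. By Lemma \ref{l:forms},
$$
B[z_n]=\Re\big(\kappa(y)(1-e^{-2i\theta(y)})\,\zeta_n^2\big)=\gamma\,|\zeta_n|^2\cos\psi_n ,
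$$
where $\gamma=2p|\beta|y^p(1+O(y))$ and $\psi_n$ differs from $2\arg\zeta_n$ by a constant. We define the steps recursively by
$$
\tau_n=\sigma\,(1+\delta\cos\psi_n).
$$

For $|x-y|\le y/3$, the matrix $W$ in \eqref{eq:W} equals $(x-y)Q'(y)+O(y^{p-2}(x-y)^2)$. Also $M(x)=I+O(y)$ and $M(x)=M(y)+O(|x-y|)$. Hence
$$
M(x)^TQ(y)M(x)-Q(y)=(x-y)\,B+O\big(y^{p-1}(x-y)^2\big).
$$
Taking $x=x_n$, we find
\begin{equation}\label{eq:gain}
\log\frac{|\zeta_{n+1}|^2}{|\zeta_n|^2}=\delta\,y\,\gamma\cos^2\psi_n+O(\delta^2y^{p+1}).
\end{equation}

On the other hand, $\zeta_{n+1}=e^{-i\theta(y)}\zeta_n+O(\delta y|\zeta_n|)$. If $c_1$ is small, the arguments can therefore be chosen so that $y\le\psi_n-\psi_{n+1}\le3y$. This gives the bound on $|\tau_{n+k}-\tau_n|$. Comparing with the integral of $\cos^2$, we also get
$$
3y\sum_{j<n}\cos^2\psi_j\ge\sum_{j<n}(\psi_j-\psi_{j+1})\cos^2\psi_j\ge\frac{ny}2-C(1+ny^2).
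$$
Summing \eqref{eq:gain}, we obtain $\log(|\zeta_n|^2/|\zeta_0|^2)\ge c\,\delta y^{p+1}n-C$, provided $c_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt} (i)]
A mesh in $\mc M_\mu(\tau,T)$ has at most $2T/\tau$ steps, so
$$
D_k\le4T\mu(k\tau)\le4T\mu(1/\Omega)\,\frac{k+k_0}{k_0}.
$$
Hence $Z\le C\Gamma$. The upper bound follows from Theorem \ref{t:main}, with $H=\R$ and $A_n=\omega^2$.

For the lower bound we apply Proposition \ref{p:res} with
$$
\sigma=\tfrac34\tau,\qquad\omega=\min(\Omega,c_1/\tau),\qquad\delta=c_1\,\mu(1/\Omega),
$$
and we keep $N=\lfloor T/\tau\rfloor$ steps. These steps lie in $[\tau/2,\tau]$, and
$$
|\tau_{n+k}-\tau_n|\le\tau\,\mu(1/\Omega)\min(1,k\tau\Omega)\le\tau\,\mu(k\tau).
$$
So the mesh belongs to $\mc M_\mu(\tau,T)$. Since $\omega\ge c\,\Omega$ and $N\ge T/(2\tau)$, we get $\log G\ge c\,\Gamma-C$.
\end{proof}

\subsection{Arbitrary meshes}

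\begin{proof}[Proof of Theorem \ref{t:opt} (ii)]
Let $X=\tau\Omega$ be small and $\omega\le\Omega$. Put $\psi_n=\arg\beta-2\arg z_n$. From $z_{n+1}/z_n=a(x_n)+b(x_n)\bar z_n/z_n$ and $|a|^2=1+|b|^2$ we obtain
$$
\log\frac{|z_{n+1}|}{|z_n|}=|\beta|\,x_n^{p+1}\cos\psi_n+O(x_n^{p+2}),\qquad\psi_{n+1}-\psi_n=2x_n+O(x_n^3).
$$
As $x_n\le X$ and $\sum x_n=\omega t_N\le\Omega T$, the first relation gives
\begin{equation}\label{eq:bang}
\log\frac{|z_N|}{|z_0|}\le|\beta|\,X^p\sum_{n<N}x_n(\cos\psi_n)_++O(X^{p+1}\Omega T).
\end{equation}
The function $(\cos\psi)_+$ is Lipschitz and periodic, with mean value $1/\pi$. By the second relation,
$$
\sum_{n<N}x_n(\cos\psi_n)_+=\frac12\int_{\psi_0}^{\psi_N}(\cos\psi)_+\,d\psi+O(X\Omega T)=\frac{\omega t_N}\pi+O(1+X\Omega T).
$$
This proves the upper bound.

For the lower bound take $\omega=\Omega$. Choose $\tau_n=\tau$ if $\cos\psi_n>0$, and $\tau_n=X\tau$ otherwise, and stop as soon as $t_N>T-\tau$. The short steps contribute $O(X^{2p}\Omega T)$ to $\log|z_N/z_0|$. So \eqref{eq:bang} becomes an equality, and $\omega t_N=\Omega T+O(X)$.
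\end{proof}

\subsection{Random meshes}

The computation below is a low frequency expansion of the kind used for disordered harmonic chains, see \cite{MI}.

\begin{proof}[Proof of Theorem \ref{t:rand}]
Let $x=\tau\omega$ be small, and write $a=a(x\xi)$, $b=b(x\xi)$. We look for a form $\mc Q[z]=|z|^2+\Re(qz^2)$ such that
\begin{equation}\label{eq:eig}
\E\,\mc Q[az+b\bar z]=\lambda\,\mc Q[z]\qquad\text{for all }z\in\C .
\end{equation}
Expanding the left-hand side, we see that \eqref{eq:eig} is equivalent to
$$
\lambda=1+2\,\E|b|^2+2\Re\big(q\,\E[ab]\big),\qquad\big(\lambda-\E[a^2]\big)\,q-\E[\bar b^2]\,\bar q=2\,\E[a\bar b].
$$
We insert the first equation in the second and divide by $x$. The resulting equation is smooth in $(x,q)$, and it has the form
$$
2i\,\E[\xi]\,q+O(x|q|)=O(x^p).
$$
By the implicit function theorem it has a solution $q=O(x^p)$.

Then $\mc Q$ is a positive multiple of $|\zeta|^2$, where $\zeta=z+r\bar z$ and $r=O(x^p)$ is deterministic. In this coordinate $M(x\xi)$ becomes $\zeta\mapsto\tilde a\zeta+\tilde b\bar\zeta$, with $|\tilde a|^2-|\tilde b|^2=1$ and
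$$
\tilde b=\frac{b-r(a-\bar a)-r^2\bar b}{1-|r|^2}=\beta\,x^{p+1}\xi^{p+1}+2i\,r\,x\,\xi+O(x^{p+2}).
$$
Averaging \eqref{eq:eig} over the argument of $\zeta$ gives $\lambda=1+2\,\E|\tilde b|^2$. Since $\xi$ is positive and not constant, $\xi^{p+1}$ lies at a positive distance, in mean square, from the line $\C\,\xi$. Therefore
$$
c\,x^{2p+2}\le\log\lambda\le C\,x^{2p+2}.
$$
By independence, $\E\,\mc Q[z_n]=\lambda^n\mc Q[z_0]$. For $|q|\le1/3$ it follows that
$$
\tfrac12\lambda^n|z_0|^2\le\E|z_n|^2\le2\lambda^n|z_0|^2 .
$$
We conclude by diagonalizing $A$. For the lower bound we take $U_0$ in the eigenspace of $\Omega^2$.
\end{proof}

\section{On the convergence of the scheme}\label{s:conv}

We return to the leapfrog scheme \eqref{eq:leap}, with $\tau\Omega\le x_0<2$ and $t_N\le T$. The energy estimate gives second order accuracy with no further assumption on the mesh.

\begin{thm}\label{t:conv}
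Let $w\in C^4([0,T];H)$ and $g=w''+Aw-f$. If $(u_0,v_0)=(w(0),w'(0))$, then
\begin{multline*}
\max_{n\le N}\big\|\big(w(t_n)-u_n,\,w'(t_n)-v_n\big)\big\|_{A_n}\\
\le C\,T\,e^{C(Z+V)}\sup_{[0,T]}\Big(|g|+\tau^2|A_0^{1/2}w'''|+\tau^2|w''''|\Big).
\end{multline*}
\end{thm}

\begin{proof}
The error solves \eqref{eq:leap} with $f=0$ and with the additional terms
$$
r_n=\tfrac12\tau_n^2\,g(t_n)+\hat r_n,\qquad s_n=\tfrac12\tau_n\big(g(t_n)+g(t_{n+1})\big)+\hat s_n .
$$
Here $\hat r_n$ is the remainder in Taylor's formula of order two for $w$, and $\hat s_n$ is the error of the trapezoidal rule for $w''$. So
$$
|A_0^{1/2}\hat r_n|\le\tau_n^3\sup|A_0^{1/2}w'''|,\qquad|\hat s_n|\le\tau_n^3\sup|w''''| .
$$
Since $A_{n+1}\le e^VA_0$ and $\tau_n\|A_{n+1}^{1/2}\|\le2$, the claim follows from Theorem \ref{t:main}.
\end{proof}

For instance, consider the Dirichlet problem for $\partial_t^2u-\operatorname{div}(a(x)\nabla u)=f$ on a bounded polyhedron, with $a$ symmetric, bounded and uniformly elliptic. Let $H$ be a conforming finite element space of degree $r$ on a quasi-uniform triangulation, with the $L^2$ product. Take for $w$ the Ritz projection of a smooth solution $u$. Then $g$ is the $L^2$ projection of $w''-\partial_t^2u$, which is $O(h^r)$. Under the classical CFL condition, the error in the energy norm is therefore $O(\tau^2+h^r)$ on every mesh satisfying \eqref{eq:zyg}.

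On H\"older meshes this conclusion fails, even for smooth solutions.

\begin{prop}
Fix $0<\nu<1$, $0\le\alpha<1$ and $T>0$. Discretize $\partial_t^2u=\partial_x^2u$ on the circle by three-point differences with $h=2\pi/J$, and let $\tau=\nu h$. Take the $C^\infty$ data
$$
u(0,x)=\sum_{m\ge1}e^{-(\log m)^2}\cos mx,\qquad\partial_tu(0,x)=0 ,
$$
sampled on the grid. For every large $J$ there is an $\alpha$-H\"older mesh on which the energy of the leapfrog solution exceeds $\exp(c\,h^{\alpha-1})$, where $c>0$ does not depend on $h$.
\end{prop}

\begin{proof}
For $m<J/2$, the function $\cos mx$ is an eigenvector, with frequency $\omega=\frac2h\sin\frac{mh}2\le\Omega=\frac2h$. Its coefficient in the sampled data is at least $e^{-(\log m)^2}$, because aliasing only adds positive terms. Take $m=\lfloor\epsilon J\rfloor$, with $\epsilon>0$ fixed and so small that $\omega\tau\le c_1$. Apply Proposition \ref{p:res} to this mode, with $\sigma=\frac34\tau$ and $\delta=c_1\Omega^{-\alpha}$. As in the proof of Theorem \ref{t:opt}, the first $\lfloor T/\tau\rfloor$ steps form an $\alpha$-H\"older mesh. They amplify the mode by at least $c\exp(c\,h^{\alpha-1})$, which dominates $e^{(\log m)^2}$ as $h\to0$.
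\end{proof}

\end{document}
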